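# A short proof of the attractor theorem for a PDE model of ant trails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Rakotomalala and de Wit on the global attractor of a model of ant trail formation. One elementary absorption lemma, used twice, replaces their hierarchy of energy estimates. The intermediate value theorem replaces their spectral perturbation argument. Parabolic and elliptic couplings are treated together. We also correct a misprint that makes the printed statement false, and specify the senses in which the dimension bound is proved.

## 1. Introduction

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, $\Omega=\mathbb T^2\times(\mathbb R/2\pi\mathbb Z)$, $v=(\cos\theta,\sin\theta)$ and $v^\perp=\partial_\theta v$. The model of Bertucci, Rakotomalala and Tomašević [2] is

$$
\begin{aligned}
\partial_t f&=\sigma_x\Delta f+\sigma_\theta\partial_\theta^2f-\lambda v\cdot\nabla f-\chi\,\partial_\theta(B[c]f),\\
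\varepsilon\,\partial_t c&=\sigma_c\Delta c-\gamma c+\rho,
\end{aligned}\tag{1}
$$

where $\rho=\int f\,d\theta$, $B[c]=v^\perp\cdot\nabla c+\tau\,v^\perp\cdot\nabla^2c\,v$ and $\varepsilon\in\{0,1\}$. Unmarked derivatives act in $x$. Throughout, $\sigma_x,\sigma_\theta,\sigma_c,\gamma>0$ and $\lambda,\tau,\chi\ge0$.

Fix $12/5\le r<6$ and put $W=W^{2,6}(\mathbb T^2)$. As in [1], the phase space is

$$
\begin{aligned}
Y&=\{(f,c)\in L^r(\Omega)\times W:\ f\ge0,\ \textstyle\int f=1,\ \rho\in H^1\}&&(\varepsilon=1),\\
Y&=\{f\in L^r(\Omega)\cap L^6_xL^1_\theta:\ f\ge0,\ \textstyle\int f=1\}&&(\varepsilon=0),
\end{aligned}
$$

with the sum of the indicated norms. A weak solution is a distributional solution with $f\in C_tL^6_xL^1_\theta$ and $c\in L^6_{t,\mathrm{loc}}W$. We write $u$ for the state, and $u_*$ for the homogeneous state $f_*=1/2\pi$, $c_*=1/\gamma$.

### Previous results

Global well-posedness was proved in [2]. The main theorem of Rakotomalala and de Wit [1, Theorem 2.1] makes three assertions.

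- System (1) generates a continuous semigroup on $Y$ with a compact absorbing set and a global attractor $\mathcal A$.
- For small $\chi$, $\mathcal A=\{u_*\}$.
- If $\lambda>0$ and an integer $k\ge1$ satisfies
$$\chi(1+2\pi\tau k)>\lambda(\gamma+4\pi^2\sigma_ck^2),\tag{$U_k$}$$
then $\dim\mathcal A\ge4k$ for $\sigma_\theta<\sigma_\theta^*$ and $\sigma_x<\sigma_x^*(\sigma_\theta)$.

For $\tau=0$ the threshold goes back to Pohl and Stark [4]. I know of no other proof of the theorem. The sequel [3] extends the linear analysis of [1] to study bifurcations.

Two points in the third assertion need care.

*The constant.* Condition $(U_k)$ is printed in [1] with $4\pi$ in place of $4\pi^2$. This is a misprint: the hypothesis of [1, Theorem 5.2], on which the proof rests, is exactly $(U_k)$. The Appendix shows that the assertion with $4\pi$ is false.

*The dimension.* The symbol $\dim$ is not defined in [1]. The proof ends by exhibiting $4k$ linearly independent elements of $\mathcal A-u_*$ (Lemma 6.1 and Theorem 6.1 there), so it bounds the dimension of the linear span. It takes four elements from each wavenumber $1,\dots,k$, and thus uses all of $(U_1),\dots,(U_k)$. These do not follow from $(U_k)$. For example, if $\lambda=\chi=1$, $\sigma_c=1/(4\pi^2)$, $\tau=k/\pi$ and $\gamma=k^2+\frac34$, then $(U_j)$ reads $|j-k|<\frac12$.

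### The result

For $\lambda>0$ define

$$U=\{s>0:\chi(1+2\pi\tau s)>\lambda(\gamma+4\pi^2\sigma_cs^2)\},\qquad N=\#\{m\in\mathbb Z^2:|m|\in U\}.$$

By concavity, $U$ is a bounded open interval, possibly empty. Let $C_S$ be the absolute constant in the Sobolev inequality $\|h-\int h\|_2\le C_S\|\nabla h\|_1$ on $\mathbb T^2$.

**Theorem 1.** *Let $\varepsilon\in\{0,1\}$.*

**(a)** *System (1) generates a jointly continuous semigroup $S(t)$ on $Y$. It has a compact absorbing set and a compact global attractor $\mathcal A$.*

**(b)** *If $\chi(1+\tau)<\sigma_x\sigma_c/C_S^2$, then $\mathcal A=\{u_*\}$.*

**(c)** *Suppose $\lambda>0$ and $(U_k)$ holds. There is $\sigma^*>0$ such that for all $\sigma_x,\sigma_\theta\in(0,\sigma^*)$:*

1. *$\mathcal A$ contains a homeomorphic copy of an $N$-dimensional ball, so its covering, Hausdorff and box dimensions are at least $N$. Always $N\ge4$. If $U$ has length greater than $1$, then $N\ge4k$. If $(U_1)$ holds, then $N\ge2k(k+1)$.*
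2. *The span of $\mathcal A-u_*$ has infinite dimension, in particular dimension at least $4k$.*

Thus the bound $4k$, in the sense in which [1] proves it, follows from $(U_k)$ alone. It also holds for the three geometric dimensions, except possibly when $k\ge2$ and $U$ has length at most $1$. In that case $k$ is the only integer in $U$, and the argument of [1] yields only four unstable modes. There I prove the geometric bound $N$, and I do not know whether $4k$ always holds.

### What is new

The main contribution is the simpler proof.

| Step | In [1] | Here |
|---|---|---|
| Attractor | Well-posedness and regularity from [2], then energy estimates up to $H^4$; a second chain for $\varepsilon=0$ | One contraction and Lemma 3, for both couplings |
| Small $\chi$ | Uses the $H^4$ bound and its dependence on $\chi$ | One entropy inequality, using no a priori bound |
| Unstable modes | Closed-form dispersion relation, continuity method, Riesz projectors | Sign change of one real function |
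| Unstable orbits | Sectorial operators, fractional powers, a bootstrap for positivity | A time-$T$ map on continuous densities, where positivity is automatic |

The explicit threshold in (b), the independence of the two smallness conditions in (c), the bound $2k(k+1)$ and part (c2) go beyond [1].

The mixed-norm heat estimate and the use of bounded speed to control $\rho$ come from [2]. The Fourier ansatz and the resolvent comparison with zero diffusion come from [1]. Bounding dimension by an unstable manifold is classical [6], as is Perron's construction of that manifold [7]. No result of [1–3] is assumed.

## 2. The semigroup and the attractor

### Local theory

Put $D=\sigma_x\Delta+\sigma_\theta\partial_\theta^2$, $A=\gamma-\sigma_c\Delta$ and $b=(\lambda v,\chi B[c])$. Let $\|\cdot\|_{p,q}$ be the norm of $L^p_xL^q_\theta$. Then $\|b\|_{6,\infty}\le C(1+\|c\|_W)$.

The kernel $\Gamma_t$ of $e^{tD}$ is a product of periodized Gaussians, so $\|\nabla_{x,\theta}\Gamma_t\|_{6/5,1}\le Ct^{-2/3}$ for $0<t\le1$. The inequalities of Hölder and Young give, for $6/5\le p\le\infty$ and $1\le q\le\infty$,

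$$\|e^{tD}\operatorname{div}_{x,\theta}(bf)\|_{p,q}\le Ct^{-2/3}\|b\|_{6,\infty}\|f\|_{p,q}.\tag{2}$$

Integrating (1) in $\theta$ removes the nonlinearity:

$$\partial_t\rho=\sigma_x\Delta\rho-\lambda\operatorname{div}J,\qquad J=\int vf\,d\theta.\tag{3}$$

Insert Duhamel's formula for (3) into the solution formula for $c$. System (1) becomes equivalent to

$$f(t)=e^{tD}f_0-\int_0^te^{(t-s)D}\operatorname{div}_{x,\theta}(bf)(s)\,ds,\tag{4}$$

$$c(t)=\varepsilon e^{-tA}c_0+G(t)\rho_0-\lambda\int_0^tG(t-s)\operatorname{div}J(s)\,ds,\tag{5}$$

where

$$G(t)=\int_0^te^{-(t-s)A}e^{s\sigma_x\Delta}\,ds\quad(\varepsilon=1),\qquad G(t)=A^{-1}e^{t\sigma_x\Delta}\quad(\varepsilon=0).$$

In both cases

$$\|G(t)\|_{L^6\to W^{2+j,6}}\le C_jt^{-j/2}\qquad(0<t\le1,\ j=0,1,\dots).$$

For $\varepsilon=0$ this follows from elliptic regularity. For $\varepsilon=1$ the integrand is $e^{-\gamma(t-s)}$ times a heat operator at time $\sigma_c(t-s)+\sigma_xs$. That time is comparable to $t$, so the integrand has norm at most $C_jt^{-1-j/2}$.

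By density of smooth functions, $G(t):L^6\to W$ is strongly continuous on $[0,1]$. So if $f\in C_tL^6_xL^1_\theta$, then (5) defines $c\in C_tW$, and

$$\|c(t)\|_W\le\varepsilon e^{-\gamma t}\|c_0\|_W+C\|\rho_0\|_6+C\sup_{[0,t]}\|J\|_6\qquad(t\le1).\tag{6}$$

Let $E=L^r\cap L^6_xL^1_\theta$. Put $X=E\times W$ if $\varepsilon=1$, and $X=E$ if $\varepsilon=0$.

**Lemma 2.** *For each $R$ there is $T\in(0,1]$ such that every $u_0$ with $\|u_0\|_X<R$ has a unique weak solution on $[0,T]$. The solution map from this ball to $C([0,T];X)$ is bounded and $C^\infty$, and $S(T)$ maps the ball to a relatively compact set. Mass and nonnegativity of $f$ are preserved. The same holds with $C(\Omega)$ in place of $E$.*

*Proof.* Substitute (5) into (4). By (2) and (6), the integral in (4) is a continuous polynomial of degree two in $(u_0,f)\in X\times C([0,T];E)$. On bounded sets, its size and Lipschitz constant are $O(T^{1/3})$. For small $T$, (4) is therefore a uniform contraction on the ball of radius $R+1$. The fixed point is smooth in $u_0$ by the implicit function theorem. The same estimate in the norm $\|\cdot\|_{6,1}$ gives uniqueness among weak solutions.

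Deleting $[T-\delta,T]$ from the integrals in (4) and (5) changes $u(T)$ by $O(\delta^{1/3})$ in $X$. For fixed $\delta$, what remains is bounded in $C^3$. Hence the image of the ball is totally bounded.

Integrating (4) gives conservation of mass. With $c$ frozen, (4) is linear, and by (2) its solution depends continuously on $(f_0,c)\in E\times C([0,T];W)$. Nonnegativity follows by smoothing $f_0$ and $c$ and using the classical maximum principle.

For $C(\Omega)$, take $p=q=\infty$ in (2). ∎

### Absorption

The next lemma, an inequality of Doeblin–Fortet type, turns conservation of mass into a bound in a stronger norm.

**Lemma 3.** *Let $P_t$ be a contraction semigroup on a Banach space $Z\subset L^1$, bounded from $L^1$ to $Z$ for each $t>0$. Let $g\in C([0,T^*);Z)$ satisfy $\|g(t)\|_1=1$ and*

$$\|g(t+h)-P_hg(t)\|_Z\le Mh^{1/3}\sup_{[t,t+h]}\|g\|_Z\qquad(0<h\le1,\ t+h<T^*).$$

*Then $\|g(t)\|_Z\le3\cdot2^{-t/\delta}\|g(0)\|_Z+C$, where $\delta,C>0$ depend only on $M$ and the semigroup.*

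*Proof.* Choose $\delta\le1$ with $M\delta^{1/3}\le\frac13$. Contractivity gives $\|g(t+h)\|_Z\le\frac32\|g(t)\|_Z$ for $h\le\delta$. Hence

$$\|g(t+\delta)\|_Z\le\|P_\delta\|_{L^1\to Z}+\tfrac12\|g(t)\|_Z.$$

Iterate. ∎

### Proof of Theorem 1(a)

Let $X_+$ be the closed subset of $X$ on which $f$ is a probability density. Consider maximal solutions with data in a bounded subset of $X_+$. Call a quantity *absorbed* if it is uniformly bounded along these solutions and, after a time depending only on the subset, is bounded by a constant independent of the subset.

1. The norm $\|\rho\|_6$ is absorbed. Indeed $|J|\le\rho$, so $\|e^{t\sigma_x\Delta}\operatorname{div}J\|_6\le Ct^{-1/2}\|\rho\|_6$. Thus Lemma 3 applies to (3) with $Z=L^6(\mathbb T^2)$ and with $M$ independent of the solution.
2. The norm $\|c\|_W$ is absorbed, by (6) on successive unit intervals.
3. The norm $\|f\|_E$ is absorbed. By (2), Lemma 3 applies to (4) with $Z=E$ and $M=C(1+\sup\|c\|_W)$. Use it from time $0$, and again from the time when the bound on $c$ becomes independent of the data.

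So solutions are global and there is a bounded absorbing set $\mathcal B\subset X_+$. By Lemma 2, $S$ is jointly continuous on $X_+$, and $K_0=\overline{S(T)\mathcal B}$ is compact and absorbing for small $T$. If $\varepsilon=0$, then $Y=X_+$.

If $\varepsilon=1$, we must also track $\rho$ in $H^1$. The inclusion $Y\subset X_+$ preserves bounded sets and is continuous, because $H^1\subset L^7$ and

$$\|f-\tilde f\|_{6,1}\le\|f-\tilde f\|_{1}^{1/36}\|\rho+\tilde\rho\|_7^{35/36}.$$

Recall the energy estimate for $\partial_tw-\sigma_x\Delta w=F$ on a bounded time interval:

$$\|w\|_{C_tH^j}+\|w\|_{L^2_tH^{j+1}}\le C\big(\|w(0)\|_{H^j}+\|F\|_{L^2_tH^{j-1}}\big).$$

Multiplying (1) by $v$ and integrating in $\theta$ gives

$$\partial_tJ-\sigma_x\Delta J=-\sigma_\theta J-\lambda\operatorname{div}\int v\otimes v\,f\,d\theta+\chi\int v^\perp B[c]f\,d\theta.$$

The last term is in $C_tL^3$, and the whole right side is in $C_tH^{-1}$. The estimate with $j=0$ gives $J\in L^2_tH^1$. Then (3) and the estimate with $j=1$ give $\rho-e^{t\sigma_x\Delta}\rho_0\in C_tH^1$. Both depend continuously on $u_0\in X_+$. Consequently $S$ is jointly continuous on $Y$, and $S(1):X_+\to Y$ is continuous.

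In both cases $S(1)K_0$ is compact in $Y$ and absorbs every bounded subset of $X_+$. A continuous semigroup with a compact absorbing set has a compact global attractor, which is the union of its bounded complete orbits [5, Chapter 10]. This proves (a). ∎

Note that $\mathcal A$ attracts all bounded subsets of $X_+$. By compactness, $X$ and $Y$ induce the same topology on $\mathcal A$.

## 3. Weak interaction: proof of Theorem 1(b)

For $m\in\mathbb Z^2\setminus\{0\}$ put $e_m=e^{2\pi im\cdot x}$, $\kappa=2\pi|m|$ and $\phi=\theta-\arg m$. Then $B[e_m]=B_me_m$, where

$$B_m=(\tau\kappa^2\cos\phi-i\kappa)\sin\phi,\qquad g_m:=-\partial_\theta B_m=i\kappa\cos\phi-\tau\kappa^2\cos2\phi.\tag{7}$$

First take smooth data with $f_0>0$. The solution map is smooth and commutes with translations in $x$. Differentiating in the translation parameter (the parameter trick, cf. [8]) shows that every $x$-derivative of $u$ lies in $C_tX$. Thus $b\in C_tC^\infty(\Omega)$, and linear parabolic theory makes $f$ a positive classical solution.

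Set

$$\mathcal H=\int f\log\frac f{f_*},\qquad I_x=\int\frac{|\nabla f|^2}f,\qquad I_\theta=\int\frac{|\partial_\theta f|^2}f,\qquad z=\|\Delta c\|_2.$$

The logarithmic Sobolev inequality on a flat torus [9, Chapter 5] states that $0\le\mathcal H\le C(I_x+I_\theta)$. Integration by parts gives

$$\mathcal H'=-\sigma_xI_x-\sigma_\theta I_\theta-\chi\int f\,\partial_\theta B[c].\tag{8}$$

Let $\bar f(\theta)=\int f\,dx$. By the inequalities of Minkowski, Sobolev and Cauchy–Schwarz,

$$\|\rho-1\|_2\le\int\|f(\cdot,\theta)-\bar f(\theta)\|_2\,d\theta\le C_S\|\nabla f\|_1\le C_S\sqrt{I_x}.$$

For each $\theta$, the function $\partial_\theta B[c]$ has zero mean in $x$. Its $L^2_x$ norm is at most $(1+\tau)z$, since $|g_m|\le(1+\tau)\kappa^2$. So the last term of (8) is at most $\chi(1+\tau)C_S\sqrt{I_x}\,z$. Testing the equation for $c$ against $-\Delta c$ gives

$$\tfrac\varepsilon2\big(\|\nabla c\|_2^2\big)'\le-\sigma_cz^2+C_S\sqrt{I_x}\,z.$$

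Put

$$\beta=\frac{\sigma_x\sigma_c}{C_S^2},\qquad q=\frac{\beta+\chi(1+\tau)}{2\beta}<1,\qquad V=\mathcal H+\frac{\varepsilon\beta}2\|\nabla c\|_2^2.$$

The two cross terms add up to $2q\beta C_S\sqrt{I_x}\,z\le q(\sigma_xI_x+\beta\sigma_cz^2)$. Since $\|\nabla c\|_2\le z$, there is $\alpha>0$ with

$$V'\le-(1-q)(\sigma_xI_x+\beta\sigma_cz^2)-\sigma_\theta I_\theta\le-\alpha V.$$

The functional $V$ is continuous on $X_+$, and smooth positive data are dense there. Hence $V(S(t)u)\le e^{-\alpha t}V(u)$ on $X_+$.

Because $S(t)\mathcal A=\mathcal A$, the maximum of $V$ on $\mathcal A$ is zero. So $f=f_*$ on $\mathcal A$. Finally, $c_*$ is the only solution of $\varepsilon\partial_tc+Ac=1$ that is bounded for $t\in\mathbb R$. ∎

## 4. Instability: proof of Theorem 1(c)

The linearization of (1) at $u_*$ is

$$\partial_th=Dh-\lambda v\cdot\nabla h-\chi f_*\partial_\theta B[c],\qquad\varepsilon\partial_tc+Ac=\int h\,d\theta.\tag{9}$$

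**Lemma 4.** *Let $m\in\mathbb Z^2$ with $|m|\in U$. For all sufficiently small $\sigma_x,\sigma_\theta>0$, system (9) has a solution $(h,c)=e^{\mu t}e_m\,(\chi f_*a,1)$ with $\mu>0$ and with $a=a(\phi)$ smooth and nonzero.*

*Proof.* Let $\langle\cdot\rangle$ denote the mean in $\phi$. By (7), we need

$$\Lambda_\mu a:=(\mu+\sigma_x\kappa^2+i\lambda\kappa\cos\phi)a-\sigma_\theta a''=g_m,\qquad\chi\langle a\rangle=\varepsilon\mu+\gamma+\sigma_c\kappa^2.$$

For $\mu>0$ we have $\operatorname{Re}(\Lambda_\mu a,a)\ge\mu\|a\|_2^2+\sigma_\theta\|a'\|_2^2$. By Lax–Milgram, $\Lambda_\mu$ is invertible and $\|\Lambda_\mu^{-1}\|_{L^2\to L^2}\le1/\mu$. The function $a_\mu=\Lambda_\mu^{-1}g_m$ is smooth, nonzero and continuous in $\mu$. Since $\overline{a_\mu(\phi+\pi)}$ solves the same equation, $\langle a_\mu\rangle$ is real. Thus

$$F(\mu)=\chi\langle a_\mu\rangle-\varepsilon\mu-\gamma-\sigma_c\kappa^2$$

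is real, continuous, and negative for large $\mu$. It suffices to find one positive value of $F$.

Consider the solution without diffusion,

$$a_\mu^0=\frac{g_m}{\mu+i\lambda\kappa\cos\phi}=\frac{\tau\kappa^2}{\mu+i\lambda\kappa\cos\phi}+(i\kappa-2\tau\kappa^2\cos\phi)\,\frac{\cos\phi}{\mu+i\lambda\kappa\cos\phi}.$$

The first term on the right has mean $\tau\kappa^2/\sqrt{\mu^2+\lambda^2\kappa^2}$. As $\mu\downarrow0$, the last fraction tends boundedly and almost everywhere to $1/(i\lambda\kappa)$. Hence

$$\langle a^0_\mu\rangle\to\frac{1+\tau\kappa}{\lambda}.$$

Since $|m|\in U$, we can fix $\mu>0$, independent of $\sigma_x$ and $\sigma_\theta$, with $\chi\langle a_\mu^0\rangle>\varepsilon\mu+\gamma+\sigma_c\kappa^2$. For this $\mu$,

$$\|a_\mu-a_\mu^0\|_2\le\mu^{-1}\|\sigma_x\kappa^2a_\mu^0-\sigma_\theta(a_\mu^0)''\|_2=O(\sigma_x+\sigma_\theta).$$

So $F(\mu)>0$ when both coefficients are small. ∎

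As $N$ is finite, one $\sigma^*$ serves for all $m$ with $|m|\in U$. Fix $\sigma_x,\sigma_\theta<\sigma^*$.

### A ball inside the attractor

Use Lemma 2 with $C(\Omega)$ in place of $E$. Let $Z$ be the corresponding space of perturbations with $\int h=0$. Near $0\in Z$ define

$$\Phi(w)=S(T)(u_*+w)-u_*,\qquad L=\Phi'(0),\qquad\Psi=\Phi-L.$$

Differentiating (4) and (5) shows that $L$ is the time-$T$ map of (9). It is compact, being the uniform limit on the unit ball of the compact maps $\Phi(\delta\,\cdot)/\delta$ as $\delta\downarrow0$.

Let $\Pi$ be the real, finite-rank spectral projection of $L$ for $\{|\zeta|>1\}$. Lemma 4 provides $N$ complex eigenvectors with eigenvalues $e^{\mu T}>1$. They have distinct frequencies, so $\dim\Pi Z\ge N$.

Choose $\omega>1$ so that $L$ has no spectrum in $1<|\zeta|\le\omega$. With negative powers taken on $\Pi Z$, the spectral radius formula gives

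$$C_0:=\sum_{j\ge1}\|(L/\omega)^{-j}\Pi\|+\sum_{j\ge0}\|(L/\omega)^j(1-\Pi)\|<\infty.$$

Choose $\eta<f_*$ so small that $\Psi$ has Lipschitz constant at most $1/(2C_0)$ on the closed $\eta$-ball. For $p\in\Pi Z$, consider Perron's equation for a sequence $(w_n)_{n\le0}$:

$$w_n=L^np-\sum_{n\le j<0}L^{n-1-j}\Pi\Psi(w_j)+\sum_{j<n}L^{n-1-j}(1-\Pi)\Psi(w_j).$$

In the norm $\sup_n\omega^{-n}\|w_n\|$, the right side is $\frac12$-Lipschitz on the closed $\eta$-ball. It maps that ball into itself when $p$ is small. The fixed point is continuous in $p$ and satisfies

$$\Pi w_0=p,\qquad w_{n+1}=\Phi(w_n)\quad(n<0).$$

Because $\eta<f_*$ and densities carry the supremum norm, the states $u_*+w_n$ lie in a bounded subset of $X_+$. The attractor attracts this subset, and $u_*+w_0=S(|n|T)(u_*+w_n)$ for every $n\le0$. Therefore $u_*+w_0\in\mathcal A$.

The map $p\mapsto u_*+w_0$ is continuous and injective, so it embeds a closed $N$-dimensional ball in $\mathcal A$. Such a ball has covering dimension $N$. For compact metric spaces, covering dimension is at most Hausdorff dimension [10, Chapter VII], which is at most box dimension.

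### Counting

The four points $(\pm k,0)$ and $(0,\pm k)$ give $N\ge4$.

If $(U_1)$ holds, then $[1,k]\subset U$. The points with $0<|m_1|+|m_2|\le k$ then give $N\ge2k(k+1)$.

If $U$ has length greater than $1$, it contains $[R-1,R]$ for some $R\ge k$. For $j=0,\dots,k-1$, the point $m=(\lfloor\sqrt{R^2-j^2}\rfloor,j)$ has $m_1\ge1$ and $R-1<|m|\le R$. These points and their rotations through right angles give $N\ge4k$. This proves (c1).

### The linear span

Suppose the complex span of $\mathcal A$ has finite dimension. It is invariant under translations in $x$, so it contains the Fourier components of its elements. Hence only finitely many $x$-frequencies occur on $\mathcal A$.

Some state in $\mathcal A$ has nonconstant $c$. Otherwise $B[c]=0$ on $\mathcal A$, and (b) with $\chi=0$ would give $\mathcal A=\{u_*\}$, contrary to (c1).

Order $\mathbb Z^2$ lexicographically, and let $m$ be the largest frequency of $c$ occurring on $\mathcal A$. Since $c$ is real, $m>0$. Take an orbit in $\mathcal A$ and an open time interval on which $\hat c_m\ne0$. Let $n$ be the largest frequency of $f$ occurring during that interval.

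At frequency $m+n$, equation (1) reduces to

$$\chi\,\hat c_m\,\partial_\theta(B_m\hat f_n)=0.$$

Here $\chi>0$ by $(U_k)$, so $B_m\hat f_n$ is constant in $\theta$. By (7), $1/B_m$ is not integrable, whereas $\hat f_n$ is. The constant is therefore zero, and $\hat f_n=0$ throughout the interval. This contradicts the choice of $n$. Part (c2) follows, and Theorem 1 is proved. ∎

## Appendix. The printed constant $4\pi$ must be corrected

This appendix is not used in the proof of Theorem 1.

**Proposition 5.** *Let $\tau=0$, $\lambda=\gamma=\sigma_c=1$ and $\chi=14$. Then $\mathcal A=\{u_*\}$ for all $\sigma_\theta>0$ and $0<\sigma_x\le1$.*

Since $14>1+4\pi$, these parameters satisfy the condition printed in [1] with $k=1$.

*Proof.* We first show that every smooth positive probability density $\rho$ on $\mathbb T^2$ satisfies

$$I(\rho):=\int\frac{|\nabla\rho|^2}\rho\ \ge\ 4\sqrt2\,\pi\,y^2,\qquad y:=\|\rho-1\|_2.\tag{10}$$

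By approximation, assume that $\rho$ is a nonconstant trigonometric polynomial, so its level sets are null. For $\min\rho<s<\max\rho$, let $a_s$ be the area of $\{\rho>s\}$ and $\nu_s$ its $\rho$-mass. Define unit vectors in $L^2$ and their coefficients by

$$\xi_s=\frac{\mathbf 1_{\{\rho>s\}}-a_s}{\sqrt{a_s(1-a_s)}},\qquad\psi(s)=(\rho-1,\xi_s)\ge0.$$

The isoperimetric regions of $\mathbb T^2$ are discs, bands and complements of discs [11]. So a set of area $a$ has perimeter at least

$$\min\{\sqrt{4\pi a},\,2,\,\sqrt{4\pi(1-a)}\}\ge\sqrt{4\pi a(1-a)}.$$

The layer-cake and coarea formulas give

$$y^2=\int\psi(s)\sqrt{a_s(1-a_s)}\,ds\le\frac1{\sqrt{4\pi}}\int\psi(\rho)|\nabla\rho|\le\Big(\frac{I(\rho)}{4\pi}\int\psi(\rho)^2\rho\Big)^{1/2}.$$

The average $\nu_s/a_s$ increases with $s$. Hence, for $s>s'$,

$$(\xi_s,\xi_{s'})^2=\frac{a_s(1-a_{s'})}{a_{s'}(1-a_s)}\le\frac{a_s}{a_{s'}}\le\frac{\nu_s}{\nu_{s'}}.$$

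Parametrize the levels by $\nu=\nu_s\in(0,1)$. Bounding the operator $\int_0^1\xi\otimes\xi\,d\nu$ by its Hilbert–Schmidt norm gives

$$\int\psi(\rho)^2\rho=\int_0^1(\rho-1,\xi)^2\,d\nu\le y^2\Big(\int_0^1\!\!\int_0^1\frac{\min(\nu,\nu')}{\max(\nu,\nu')}\,d\nu\,d\nu'\Big)^{1/2}=\frac{y^2}{\sqrt2}.$$

This proves (10).

Now consider the Keller–Segel free energy $\mathcal F=\mathcal H+\chi\int(\frac12cAc-\rho c)$ along a smooth positive solution, and put $w=\varepsilon\|\partial_tc\|_2$. For $\tau=0$, the last term of (8) is $\chi\int J\cdot\nabla c$. It cancels against the transport term of (3), leaving

$$\mathcal F'=-\sigma_xI_x-\sigma_\theta I_\theta+\chi\sigma_x\int\nabla\rho\cdot\nabla c-\chi w^2.$$

The equation for $c$ gives $\|\Delta c\|_2\le y+w$. So the last two terms total at most

$$\chi\sigma_xy(y+w)-\chi w^2\le\chi\sigma_x(1+\sigma_x/4)y^2\le17.5\,\sigma_xy^2.$$

By Cauchy–Schwarz, $I_x\ge I(\rho)$, and $4\sqrt2\pi>17.7$. Thus (10) and the logarithmic Sobolev inequality give $\mathcal F'\le-\alpha\mathcal H$ for some $\alpha>0$. The integrated inequality extends to $X_+$ by density.

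A bounded complete orbit on which $\mathcal F$ is constant therefore has $f\equiv f_*$, and so equals $u_*$. For any complete orbit in $\mathcal A$, monotonicity makes $\mathcal F$ constant on its backward limit set and on its forward limit set. Both sets are invariant, so both equal $\{u_*\}$. Then $\mathcal F$ is constant on the orbit itself, and the orbit is $u_*$. ∎
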